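\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\df}{\mathrm{d}}
\newcommand{\nn}{\nonumber}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bare}{\mathrm{bare}}

\title{$q_T$ and 0-Jettiness Beam Functions Beyond the Eikonal Limit\\
at N$^4$LO and to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the all-order structure of the beam function coefficients for $q_T$
and 0-jettiness, $\Tau_0$, at next-to-leading power in the threshold limit
$z\to1$. At $n$ loops, these terms are polynomials of degree up to $2n-1$ in
$\ln(1-z)$. Starting from the soft and collinear mode expansion, we show that
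their $n$ highest coefficients are fixed by the splitting functions and by
lower-order beam functions, including in the channels that mix quarks and gluons.
The next coefficient obeys a consistency relation between $q_T$ and $\Tau_0$.
We resum the three highest towers of logarithms and give the coefficients of
$\ln^7(1-z)$, $\ln^6(1-z)$, and $\ln^5(1-z)$ at four loops. In the diagonal $q_T$
channels, all double logarithms cancel, and we obtain the first nonvanishing
four-loop term, $-C_i^2\beta_0^2\ln^4(1-z)$. These terms are part of the
integrated $q_T$ and $\Tau_0$ subtractions at N$^4$LO.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Drell-Yan and Higgs production at the LHC are now described at third order in
QCD, and the ingredients for the fourth order are starting to appear. Many of
these predictions are organized around a resolution variable $\tau$, such as the
color-singlet transverse momentum $q_T$ or 0-jettiness $\Tau_0$. Its limit
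$\tau\to0$ controls both the resummation in $\tau$ and the associated subtraction
methods~\cite{qTsub,TauSub}. In this limit, the cross section takes the
form~\cite{CSS,STW}
\begin{equation}\label{eq:fact}
\frac{\df\sigma}{\df Q^2\,\df Y\,\df\tau}
=\sum_{i,j}H_{ij}\,\bigl[B_i\otimes B_j\otimes S\bigr](\tau)\,\bigl[1+\cO(\tau)\bigr]\,,
\qquad
B_i(x)=\sum_j\int\!\frac{\df z}{z}\,\cI_{ij}(z)\,f_j\Bigl(\frac xz\Bigr)\,,
\end{equation}
with hard, beam, and soft functions $H$, $B$, $S$, and parton distributions (PDFs)
$f_j$. Renormalization group equations (RGEs) fix the scale dependence of the
matching coefficients $\cI_{ij}$. They leave open one function of $z$ per order
and channel, the boundary coefficient $I^{(n)}_{ij}(z)$ for $\Tau_0$ or
$\tilde I^{(n)}_{ij}(z)$ for $q_T$.

Billis, Ebert, Michel, and Tackmann~\cite{toolbox} worked out the three-loop
structure of eq.~\eqref{eq:fact}. They also expressed the eikonal part of the
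boundary coefficients, which is singular like $1/(1-z)$, through soft matrix
elements to all orders. For the next-to-leading power (NLP),
\begin{equation}\label{eq:NLP}
I^{(n)}_{ij}(z)\Big|_{\rm NLP}=\sum_{k=0}^{2n-1}c_{n,k}\,\ell^k\,,
\qquad \ell\equiv\ln(1-z)\,,
\end{equation}
they proposed ansatzes in the flavor-diagonal channels. Since then, the three-loop
beam functions~\cite{LYZZ1,LYZZ2,EMV,BBMTW} and the three-loop $\Tau_0$ soft
function~\cite{soft3} have been calculated in full. The eikonal limit has been
extended to four loops, up to a $\delta(1-z)$ term for $\Tau_0$~\cite{rap4,DMV},
and has been resummed for transverse-momentum distributions~\cite{delRio}. The
four-loop splitting functions are now known exactly~\cite{P4ns,P4s}. The four-loop
boundary coefficients have not been calculated. In the off-diagonal channels,
which have no eikonal part, we are not aware of any result for their $z\to1$
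behavior beyond three loops.

In this paper, we extend the all-order analysis of ref.~\cite{toolbox} to NLP. Our
main result, eqs.~\eqref{eq:main} and \eqref{eq:consistency}, splits the NLP term
into two pieces. The first is built from the splitting functions and is the same
for $q_T$ and $\Tau_0$. The second is a known Sudakov factor times a series with
only single logarithms. It follows that all $c_{n,k}$ with $k\ge n$ can be
predicted without an $n$-loop beam function calculation, and that $c_{n,n-1}$ for
one observable determines that for the other. We evaluate the three highest
logarithms to all orders and list the four-loop coefficients.

The derivation has one dynamical input, namely that the threshold expansion is
given by soft and collinear regions~\cite{regions}. We take this from the
literature on NLP factorization~\cite{BBJV,BJV,BSS} and do not prove it anew.
The remaining steps are algebraic.

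The idea of combining the $d$-dimensional scale dependence with the cancellation
of poles is due to Vogt and collaborators~\cite{Vogt,ASV,ALV}. They obtained three
towers of off-diagonal logarithms in deep-inelastic scattering (DIS), with closed
forms reconstructed from high-order expansions, and the leading tower for
inclusive Drell-Yan production~\cite{LAV}. The leading DIS tower was derived in
effective field theory in refs.~\cite{Beneke20,BSS}. The single-logarithmic
behavior of physical evolution kernels was observed and conjectured to persist in
refs.~\cite{MV,SMVV}, and Grunberg~\cite{Grunberg} related their leading diagonal
terms to the cusp anomalous dimension. Our eq.~\eqref{eq:K} is the analogous
statement for beam functions. Diagonal NLP logarithms in rapidity distributions
were resummed in ref.~\cite{Ajjath}. These distributions involve a modified
$\Tau_0$ beam function~\cite{LMT}, so section~\ref{sec:tau_diag} overlaps in
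content with that work. To our knowledge, the decomposition valid at every
logarithmic order, the relation between $q_T$ and $\Tau_0$, and the $q_T$ and
off-diagonal $\Tau_0$ results beyond three loops are new.

After fixing our notation, we derive the all-order structure in
section~\ref{sec:structure}. We apply it to $q_T$ in section~\ref{sec:qT} and to
$\Tau_0$ in section~\ref{sec:tau}. Section~\ref{sec:sub} summarizes what this
implies for N$^4$LO subtractions, and section~\ref{sec:concl} contains our
conclusions. The appendices give the inverse transforms, the intermediate steps
of the recursion, and the fixed-order input.

\subsection{Notation and conventions}

We expand in $a(\mu)=\alpha_s(\mu)/(4\pi)$ in the $\overline{\rm MS}$ scheme and
keep $d=4-2\epsilon$ general unless stated otherwise. With
$D\equiv\df/\df\ln\mu^2$,
\begin{equation}
Da=-\epsilon a+\beta(a)\,,\qquad \beta(a)=-\beta_0a^2-\beta_1a^3-\dotsb\,,
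\qquad \beta_0=\tfrac{11}{3}C_A-\tfrac43T_Fn_f\,.
\end{equation}
The bare coupling is normalized as $a_0\mu^{-2\epsilon}=a(\mu)+\cO(a^2)$.

Mellin moments are $\int_0^1\df z\,z^{N-1}F(z)$, and we write
$\bar N=Ne^{\gamma_E}$ and $L=\ln\bar N$. The PDFs obey $Df_i=\sum_jP_{ij}f_j$ with
\begin{equation}
P_{ij}(N)=\delta_{ij}\bigl[V^i(a)-\Gamma^i(a)L\bigr]+\frac1N\,p_{ij}(a,L)+\cO(N^{-2})\,.
\end{equation}
Powers of $N$ are always understood up to logarithms. Here,
$\Gamma^i=\Gamma^i_0a+\Gamma_1^ia^2+\dotsb$ is the cusp anomalous dimension, with
$\Gamma_0^i=4C_i$, $C_q=C_F$, and $C_g=C_A$. The one-loop coefficients of $V^i$ are
$V_0^q=3C_F$ and $V_0^g=\beta_0$.

We treat the channels $ij=qq,gg,qg,gq$, where $q$ is a single quark flavor. All
others require two soft quarks and are further suppressed. For a given channel we
define
\begin{gather}
\Delta\Gamma=\Gamma^j-\Gamma^i\,,\qquad \Delta V=V^j-V^i\,,\qquad
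\Delta=\Delta V-L\,\Delta\Gamma\,,\nn\\
G=\Gamma_0^i\,,\quad g=\Gamma_0^j-\Gamma_0^i\,,\quad v=V_0^j-V_0^i\,,\quad
c=\frac{\Gamma_1^i}{\Gamma_0^i}=\Bigl(\frac43-2\zeta_2\Bigr)C_A+\frac53\beta_0\,,
\end{gather}
and we often omit the channel indices.

\section{Next-to-eikonal structure to all orders}
\label{sec:structure}

\subsection{Factorization}

We use the beam functions as defined in ref.~\cite{toolbox}. For $\Tau_0$, the
coefficient $\cI_{ij}(t,z,\mu)$ depends on a virtuality $t$, and $I_{ij}(z)$ is its
integral over $t\le\mu^2$. We take its Laplace transform with weight
$\exp[-t/(\mu_C^2e^{\gamma_E})]$. For $q_T$, we consider the unpolarized
coefficient $\tilde\cI_{ij}(z,b_T,\mu,\nu/\omega)$ with the exponential
regulator~\cite{LNZ}. Here $\nu$ is the rapidity scale and $\omega$ is the
lightcone momentum of parton $i$. Its boundary coefficient $\tilde I_{ij}(z)$ is
its value at $\mu=b_0/b_T$ and $\nu=\omega$, with $b_0=2e^{-\gamma_E}$. For both
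observables we introduce a soft and a collinear scale,
\begin{equation}
\Tau_0:\quad\mu_S^2=\mu_C^2/\bar N\,,\qquad\qquad
q_T:\quad\mu_S=b_0/b_T\,,\quad\mu_C^2=\bar N\mu_S^2\,,
\end{equation}
so that $L=\ln(\mu_C^2/\mu_S^2)$ in either case.

We write the large-$N$ expansion of the transformed coefficients as
\begin{equation}\label{eq:rdef}
\cI_{ij}(N)=\cS_i\,\Bigl[\delta_{ij}+\frac1N\,r_{ij}+\cO(N^{-2})\Bigr]\,.
\end{equation}
The eikonal factor $\cS_i$ is the one found in ref.~\cite{toolbox}. For $\Tau_0$,
it is the double Laplace transform of the threshold soft function. For $q_T$, it is
$(\bar N\nu/\omega)^{-\tilde\gamma^i_\nu/2}$, with $\tilde\gamma_\nu^i$ the rapidity
anomalous dimension. Our goal is to determine $r_{ij}$.

The $\mu$ and $\nu$ anomalous dimensions of $B_i$ do not depend on $z$ or $j$, so
they cancel in the ratio $r$. Hence $r$ is independent of $\nu$, and the PDF
evolution gives
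\begin{equation}\label{eq:RGE}
(D+\Delta)\,r=-p\,.
\end{equation}
Let $r^\bare$ be the same ratio for the bare partonic beam function. Up to a
$z$-independent counterterm, the latter is the product of $\cI$ with the partonic
PDFs, which consist of poles in $\epsilon$. Expanding this product in $1/N$ gives
\begin{equation}\label{eq:rbare}
r^\bare=W(\mu)\,r+\int_0^{\mu}\!\df\ln\mu'^2\,W(\mu')\,p(\mu')\,,
\qquad
W(\mu)=\exp\int_0^\mu\!\df\ln\mu'^2\,\Delta(\mu')\,.
\end{equation}
The integrals converge order by order for $\epsilon<0$.

\paragraph{Mode expansion}
The incoming parton has minus momentum $\omega/z$, and each real emission carries
at most a fraction $1-z\sim1/N$ of it. The relevant modes are~\cite{BBJV,BJV,BSS}
\begin{equation}
(k^-,k^+,k_T^2)\sim
\begin{cases}
(\omega/N,\ \mu_C^2/\omega,\ \mu_S^2)&\text{soft, real or virtual,}\\
(\omega,\ \mu_C^2/\omega,\ \mu_C^2)&\text{collinear, virtual only.}
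\end{cases}
\end{equation}
At order $a_0^n$ there are $n$ momentum integrations. We rescale each of them by
the above factors. The expanded integrand then yields integer powers of $N$, while
the measure yields $\mu_S^{-2\epsilon}$ for each soft momentum and
$\mu_C^{-2\epsilon}$ for each collinear one. At least one momentum is soft, since
purely virtual graphs are scaleless. At leading power, all of them are soft.
Therefore,
\begin{equation}\label{eq:modes}
r^\bare=\sum_{n\ge1}\sum_{k=1}^n\rho_{n,k}(\epsilon)\,
\bigl(a_0\mu_S^{-2\epsilon}\bigr)^k\bigl(a_0\mu_C^{-2\epsilon}\bigr)^{n-k}\,,
\end{equation}
where the $\rho_{n,k}$ are Laurent series in $\epsilon$. We never renormalize the
two sectors separately, so endpoint divergences in the convolutions between them
simply contribute poles to $\rho_{n,k}$.

For $q_T$, we must check that the rapidity regulator introduces no further
dependence on $N$. It acts on $k^+$, so the rescaled integrals depend on
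$\nu\omega/\mu_C^2$, while the zero-bin subtraction depends on $\nu/\mu_S$. The
subtracted function involves $\nu$ and $\omega$ only through their ratio. The
$\rho_{n,k}$ can thus only depend on
$(\nu/\mu_S)^2/(\nu\omega/\mu_C^2)=\bar N\nu/\omega$. Since $r^\bare$ is
independent of $\nu$, this dependence is absent.

\subsection{Finite functions of two scales}
\label{sec:finite}

Let $a_S=a(\mu_S)$ and $a_C=a(\mu_C)$. We denote by $\cA$ the ring of formal power
series in $a_S$ and $a_C$ whose coefficients are Laurent series in $\epsilon$.
Equation~\eqref{eq:modes} states that $r^\bare\in a_S\cA$. We call a quantity
\emph{finite} if its expansion in $a(\mu)$ at fixed scale ratios has no poles in
$\epsilon$. An important example is
\begin{equation}\label{eq:u}
u=\int_{\mu_S}^{\mu_C}\!\df\ln\mu'^2\,a(\mu')
=\int_{a_S}^{a_C}\!\frac{\df a}{-\epsilon+\beta(a)/a}
=\frac{a_S-a_C}{\epsilon}+\dotsb\,.
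\end{equation}
The first form shows that $u$ is finite, with
$u=a_S[L+\cO(\epsilon)]+\cO(a_S^2)$. The last form shows that $u\in\cA$, and that
we may trade $a_C$ for $u$.

We now show that \emph{a finite element of $a_S^m\cA$ equals $a_S^m$ times a power
series in $a_S$ and $u$ whose coefficients have no poles in $\epsilon$.}
Write the element as $a_S^m\sum_{n,k}f_{n,k}(\epsilon)\,a_S^{n-k}u^k$. Suppose that
some coefficient has a pole. Let $n$ be the lowest degree at which this happens,
and let $\hat f_{k}/\epsilon^q$ be the most singular terms at that degree. All
terms of lower degree are finite. The coefficient of $a_S^{m+n}/\epsilon^q$ in the
full series is therefore $\sum_k\hat f_kL^k$. It must vanish for all $L$, so all
$\hat f_k=0$, which is a contradiction.

In particular, at $\epsilon=0$ the $n$-loop term of such an element has degree at
most $n-m$ in $L$.

\subsection{Solution of the RGE}
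\label{sec:solution}

The result above does not apply directly, because $r^\bare$ is not finite and $r$
is not in $\cA$. To construct a quantity with both properties, we introduce the
Sudakov factor
\begin{equation}\label{eq:U}
U(\mu)=\exp\biggl[-\int_{\mu_S}^{\mu}\!\df\ln\mu'^2\,\Delta
-\int_{\mu_S}^{\mu_C}\!\df\ln\mu'^2\,\ln\frac{\mu_C^2}{\mu'^2}\,\Delta\Gamma\biggr]\,.
\end{equation}
It is finite and obeys $(D+\Delta)U=0$. The product $E=WU$ is given by
\begin{equation}
\ln E=\int_0^{\mu_S}\!\df\ln\mu'^2\Bigl(\Delta V+\ln\frac{\mu_S^2}{\mu'^2}\,\Delta\Gamma\Bigr)
-\int_0^{\mu_C}\!\df\ln\mu'^2\,\ln\frac{\mu_C^2}{\mu'^2}\,\Delta\Gamma\,.
\end{equation}
The first integral is a series in $a_S$ and the second a series in $a_C$, so
$E\in\cA$.

Let $\partial$ be the derivative with respect to $\ln\mu_S^2$ at fixed $L$ and
$\mu$. It maps $a_S\cA$ into itself, and eq.~\eqref{eq:rbare} gives
$\partial r^\bare=W\partial r$. Hence
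\begin{equation}\label{eq:K}
K\equiv E^{-1}\,\partial r^\bare=U^{-1}\,\partial r
\end{equation}
lies in $a_S\cA$ by its first form and is finite by its second. By
section~\ref{sec:finite}, it is a pole-free series in $a_S$ and $u$ that is
divisible by $a_S$.

Next, we remove the explicit $\epsilon$ dependence of $K$. We have
\begin{equation}
\partial a_S=-\epsilon a_S+\beta(a_S)\,,\quad
\partial u=a_C-a_S\,,\quad
\partial\ln E=\Delta V(a_S)-\int_{\mu_S}^{\mu_C}\!\df\ln\mu'^2\,\Delta\Gamma\,.
\end{equation}
All three are finite elements of $\cA$ without constant term, and
$\partial u=-\epsilon u+\dotsb$ by eq.~\eqref{eq:u}. On a homogeneous polynomial of
degree $n$ in $(a_S,u)$, the operator $\nabla=\partial+(\partial\ln E)$ thus acts as
multiplication by $-n\epsilon$, up to pole-free terms of higher degree. We can
therefore write
\begin{equation}\label{eq:normal}
K=\kappa(a_S,u)+\nabla M(a_S,u;\epsilon)\,,
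\end{equation}
where $\kappa$ has $\epsilon$-independent coefficients, $M$ is pole free, and both
are divisible by $a_S$. Indeed, suppose that eq.~\eqref{eq:normal} holds below
degree $n$. We assign the $\epsilon^0$ part of the degree-$n$ remainder to $\kappa$,
and the rest, divided by $-n\epsilon$, to $M$. It then holds through degree $n$.

The finite function $\bar r=r-UM$ satisfies eq.~\eqref{eq:RGE} as well as
$\partial\bar r=U\kappa$. At fixed $L$ and $\mu/\mu_S$, the sum $D+\partial$ only
acts on $a=a(\mu)$. Adding the two equations gives
\begin{equation}\label{eq:master}
\bigl[\Delta+(\beta-\epsilon a)\,\partial_a\bigr]\,\bar r=U\kappa-p\,.
\end{equation}
Set $\mu=\mu_S$ and let a subscript $n$ denote the coefficient of $a^n$. Since $p$
is independent of $\epsilon$ and $\bar r$ is finite, eq.~\eqref{eq:master} is
equivalent to the recursion
\begin{equation}\label{eq:rec}
R_n(\epsilon)=\bigl[U\kappa-(\Delta+\beta\partial_a)\bar r\bigr]_n\,,\qquad
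p_n=R_n(0)\,,\qquad
\bar r_n=-\frac{R_n(\epsilon)-R_n(0)}{n\epsilon}\,.
\end{equation}
Only $\bar r_{m<n}$ enter $R_n$. The degree-$n$ part
$\sum_k\kappa_{n,k}a_S^{n-k}u^k$ of $\kappa$ contributes $\sum_k\kappa_{n,k}L^k$ to
$R_n(0)$, so it is fixed uniquely by $p_n$ and lower orders. By induction, $\kappa$
and $\bar r$ are determined by the splitting functions and the $\beta$ function
alone. We arrive at
\begin{equation}\label{eq:main}
\boxed{\ r^X_{ij}=\bar r_{ij}+U_{ij}\,M^X_{ij}(a_S,u)\,,\qquad X=\Tau_0,\,q_T\,.\ }
\end{equation}
All dependence on the observable resides in $M^X$. At $\epsilon=0$, its $n$-loop
term has degree at most $n-1$ in $L$.

\subsection{Consistency relation between \texorpdfstring{$\Tau_0$ and $q_T$}{Tau0 and qT}}

The terms with $k=1$ in eq.~\eqref{eq:modes} come from a single real emission with
all loops collinear. Both observables integrate the same squared matrix element in
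this case. It depends only on $z$ and on the invariant $s$, defined as twice the
scalar product of the incoming and emitted momenta. By dimensional analysis, the
emission spectrum is
\begin{equation}\label{eq:single}
\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\sum_{n\ge1}a_0^n\,
\frac{\df s\,\df z}{s^{1+n\epsilon}(1-z)^{\epsilon}}
\Bigl[\delta_{n1}\delta_{ij}\frac{G}{1-z}+e_n(\epsilon)+\cO(1-z)\Bigr]\,,
\end{equation}
where we used that collinear loops are absent at leading power. We do not need the
values of the $e_n$. The measured variables are $t=zs$ and $k_T^2=(1-z)s$. The
Laplace transform and the $(2-2\epsilon)$-dimensional Fourier transform are
\begin{align}
\int_0^\infty\!\frac{\df s}{s^{1+n\epsilon}}\,e^{-zs/(\mu_C^2e^{\gamma_E})}
&=\Gamma(-n\epsilon)\Bigl(\frac{z}{\mu_C^2e^{\gamma_E}}\Bigr)^{n\epsilon}\,,\nn\\
\int_0^\infty\!\frac{\df s}{s^{1+n\epsilon}}\,\bigl\langle e^{\mathrm i\vec b_T\cdot\vec k_T}\bigr\rangle
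&=\frac{\Gamma(-n\epsilon)\,\Gamma(1-\epsilon)}{\Gamma[1+(n-1)\epsilon]}
\Bigl(\frac{1-z}{\mu_S^2e^{2\gamma_E}}\Bigr)^{n\epsilon}\,,
\end{align}
where the brackets denote the azimuthal average. We then take moments, using
$(1-z)^\eta\to\Gamma(1+\eta)N^{-1-\eta}$. For \emph{both} observables, the $e_n$
term becomes $e_nT_n/N$ with
\begin{equation}
T_n=a_0^n\,e^{-n\epsilon\gamma_E}\,\Gamma(-n\epsilon)\,\mu_S^{-2\epsilon}\mu_C^{-2(n-1)\epsilon}\,.
\end{equation}

The only difference comes from the eikonal term in eq.~\eqref{eq:single}. Its $z$
dependence is $z^\epsilon(1-z)^{-1-\epsilon}$ for $\Tau_0$ and $1/(1-z)$ for $q_T$.
The $1/N$ terms of its moments are $\frac12(1-\epsilon)GT_1$ and $\frac12GT_1$,
respectively. Their difference is
$\frac12Ga_S[1+\cO(\epsilon)]+\cO(a_S^2)$. By eqs.~\eqref{eq:rbare} and
\eqref{eq:main}, the two $r^\bare$ differ by $E(M^{\Tau_0}-M^{q_T})$, and $E=1$ for
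$i=j$. At $\epsilon=0$ we conclude that
\begin{equation}\label{eq:consistency}
\boxed{\ M_{ij}^{\Tau_0}(a_S,u)-M_{ij}^{q_T}(a_S,u)=\tfrac12\,\delta_{ij}\,\Gamma_0^i\,a_S+\cO(a_S^2)\ }
\end{equation}
to all orders in $u$.

\subsection{Logarithmic accuracy}
\label{sec:counting}

The inverse transforms in appendix~\ref{app:transforms} do not raise the power of
the logarithms. The $n$-loop term of $M^X$ therefore only affects the $c_{n,k}$ in
eq.~\eqref{eq:NLP} with $k\le n-1$. Given the eikonal limit, all $c_{n,k}$ with
$k\ge n$ follow from the splitting functions through $n$ loops and the beam
functions through $n-1$ loops. For $n\ge2$, the only new constant in $c_{n,n-1}$ is
the coefficient of $a_Su^{n-1}$ in $M^X$, which by eq.~\eqref{eq:consistency} is
common to both observables.

We refer to the tower $a^n\ell^{2n-1-k}$ as N$^k$LL. To see which input it requires,
assign weights $1$, $-1$, and $-2$ to $L$, $\epsilon$, and $a$. Then $U$ has weight
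at most $0$, while $u$ and $\Delta$ have weight at most $-1$, and N$^k$LL terms have
weight $-1-k$. By eq.~\eqref{eq:rec}, a monomial $a_S^mu^l$ first contributes at
$k=2m+l-2$ if it occurs in $\kappa$, and at $k=2m+l-1$ if it occurs in $M$. The
complete N$^k$LL tower is thus fixed by the $(k+1)$-loop splitting functions and
the $k$-loop beam functions. The results in the next two sections are given at
$\epsilon=0$.

\section{\texorpdfstring{$q_T$}{qT} beam function to four loops}
\label{sec:qT}

The $q_T$ boundary coefficients require $r$ at $\mu=\mu_S$. There
$\cS_i=1+\cO(a^2L)$, which does not affect any of the terms given in this section.

\subsection{Diagonal channels}

For $i=j$ we have $\Delta=0$ and $U=1$. Since eq.~\eqref{eq:master} is an identity
of power series in $a$ and $\epsilon$, we may evaluate it at the fixed point
$\epsilon=\beta(a)/a$, as is familiar from the study of reciprocity~\cite{BK}. There
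the left-hand side vanishes and $u=aL$, so $\kappa(a,aL)=p(a,L)$. Returning to
$\epsilon=0$ and integrating, we find
\begin{equation}\label{eq:diag}
\bar r_{ii}(\mu_S)=\int_0^{a_S}\!\frac{\df a}{\beta(a)}\,
\Bigl[p_{ii}\Bigl(a,\frac{u(a,L)}{a}\Bigr)-p_{ii}(a,L)\Bigr]\,,
\end{equation}
where $u(a,L)$ is eq.~\eqref{eq:u} at $a_S=a$. The $n$-loop term of $\kappa$ has
degree at most $n-1$ in $L$, so that of $r_{ii}$ has degree at most $n$. Hence
$\tilde I_{ii}^{(n)}$ contains no NLP logarithms beyond $\ell^n$. In particular, the
$\ell^4$ term of the three-loop ansatz in ref.~\cite{toolbox} is absent.

The diagonal splitting functions obey~\cite{DMS,BK}
\begin{equation}\label{eq:DMS}
p_{ii}=\Gamma^i\Bigl[-\Gamma^iL+V^i+\frac{\beta(a)}{a}-\frac12\Bigr]\,,
\end{equation}
which has been verified through four loops~\cite{P4ns,P4s}. For the terms $a^nL^n$,
one-loop running suffices, $u=\ln(1+\lambda)/\beta_0$ with $\lambda=\beta_0aL$.
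Equation~\eqref{eq:diag} then gives
\begin{equation}\label{eq:Li2}
\bar r_{ii}(\mu_S)=\frac{G^2}{\beta_0^2}\int_0^\lambda\!\frac{\df\lambda'}{\lambda'}
\bigl[\ln(1+\lambda')-\lambda'\bigr]
=-\frac{G^2}{\beta_0^2}\bigl[\mathrm{Li}_2(-\lambda)+\lambda\bigr]\,,
\end{equation}
up to terms $a^nL^{n-1}$. In $z$ space,
\begin{equation}\label{eq:qTdiag}
\tilde I^{(n)}_{ii}(z)\Big|_{\rm NLP}
=-\frac{16\,C_i^2\,\beta_0^{n-2}}{n^2}\,\ell^n+\cO(\ell^{n-1})\,,\qquad n\ge2\,.
\end{equation}
For $n=2$, this is the known term $-4C_i^2\ell^2$~\cite{toolbox,LYZZ2}. For $n=4$, we
obtain $-C_i^2\beta_0^2\ell^4$. For $n\ge5$, eqs.~\eqref{eq:Li2} and
\eqref{eq:qTdiag} rely on eq.~\eqref{eq:DMS} beyond the order to which it has been
verified. None of our other results do.

\subsection{Off-diagonal channels}

According to section~\ref{sec:counting}, at NNLL we need
\begin{equation}\label{eq:kappaM}
\kappa=p_0\,a_S\bigl(1+\kappa_1u+\kappa_2u^2+\kappa_3a_S\bigr)\,,\qquad
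M=p_0\,a_S\,(m_0+m_1u)\,.
\end{equation}
By eq.~\eqref{eq:consistency}, all these constants are the same for $q_T$ and
$\Tau_0$. They are extracted in appendix~\ref{app:input} and listed in
table~\ref{tab:const}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
\hline\hline
 & $ij=qg$ & $ij=gq$\\ \hline
$p_0$ & $2T_F$ & $2C_F$\\
$g$ & $4(C_A-C_F)$ & $4(C_F-C_A)$\\
$v$ & $\beta_0-3C_F$ & $3C_F-\beta_0$\\
$\kappa_1$ & $0$ & $2v+g$\\
$\kappa_2$ & $\frac14(1+\zeta_2)g^2$ & $2v^2+g\chi+\frac14\zeta_2g^2$\\
$\kappa_3$ & $2C_A+(5-2\zeta_2)C_F$ & $\frac{14}3C_A-(12+2\zeta_2)C_F+\frac{16}3\beta_0$\\
$m_0$ & $0$ & $1$\\
$m_1$ & $\frac14(1-\zeta_2)g$ & $\chi-\frac14\zeta_2g$\\
\hline\hline
\end{tabular}
\caption{Constants that fix both beam functions at NNLL, with
$\chi=\frac73C_A-5C_F+\frac23\beta_0$.}
\label{tab:const}
\end{table}

\paragraph{All-order result}
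Let $x=agL^2$. At LL and $\mu=\mu_S$, we have $U\kappa=p_0a\,e^{-xH_1(\epsilon L)}$
with $H_1(\eta)=(e^{-\eta}-1+\eta)/\eta^2$. Iterating eq.~\eqref{eq:rec} gives
\begin{equation}
(n-1)!\,p_n=\sum_{m=1}^n(m-1)!\,(-gL)^{n-m}\,[\epsilon^{n-m}]\,(U\kappa)_m\,,
\end{equation}
where $[\epsilon^k]$ extracts a Taylor coefficient. Multiplying by $a^n$ and summing
over $n$ sets $\epsilon L=-x$ and leaves a geometric series in $m$. Its sum is
$p_0a/[1+xH_1(-x)]=p_0a\,x/(e^x-1)$. Thus $p=p_0a\,\cB_0(x)$, where
$\cB_0(x)=\sum_{n\ge0}\mathsf B_nx^n/(n!)^2$ and $\mathsf B_n$ are the Bernoulli
numbers, which is the result of ref.~\cite{Vogt}. Equation~\eqref{eq:master} now
gives
\begin{equation}\label{eq:qTLL}
\tilde I_{ij}(z)\Big|_{\rm LL}=\frac{p_0}{g\ell}\Bigl[e^{-ag\ell^2/2}-\cB_0(ag\ell^2)\Bigr]\,.
\end{equation}
Beyond LL, we use that $\Delta^{-1}\beta\partial_a$ lowers the weight by one. The
NNLL solution is
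\begin{equation}\label{eq:NNLL}
r=UM+\sum_{k=0}^2\bigl(-\Delta^{-1}\beta\,\partial_a\bigr)^k\,\Delta^{-1}\,(U\kappa-p)\,,
\end{equation}
where $\Delta^{-1}$ is expanded around $-1/(agL)$. The NNLL splitting function $p$
follows from eq.~\eqref{eq:rec}, and a closed form for it is given in eqs.~(3.4)
and (3.5) of ref.~\cite{ALV}.

\paragraph{Fixed-order results}
We carry out the recursion in appendix~\ref{app:rec}. After transforming to $z$
space, and omitting lower powers of $\ell$, we find
\begin{align}
\frac{\tilde I^{(2)}_{ij}}{p_0}&=\frac{g}{12}\ell^3
+\Bigl(\frac{\kappa_1}4-\frac{gm_0}2\Bigr)\ell^2-\Bigl(m_1+\frac{\zeta_2}4g\Bigr)\ell\,,
\label{eq:qT2}\\
\frac{\tilde I^{(3)}_{ij}}{p_0}&=-\frac{g^2}{48}\ell^5
+g\Bigl(-\frac{\kappa_1}9+\frac{\beta_0}{36}+\frac v{144}+\frac{gm_0}8\Bigr)\ell^4\nn\\
&\quad+\Bigl[-\frac{\kappa_2}3+\frac{\kappa_1(4\beta_0+v)}{36}+\frac{g(\kappa_3+2c)}{18}
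+\frac{gm_1}2-\frac{gm_0\beta_0}6+\frac{5\zeta_2}{24}g^2\Bigr]\ell^3\,,
\label{eq:qT3}\\
\frac{\tilde I^{(4)}_{ij}}{p_0}&=\frac{23}{8640}g^3\ell^7
+g^2\Bigl(\frac{\kappa_1-gm_0}{48}-\frac{31}{2880}\beta_0-\frac{19}{8640}v\Bigr)\ell^6\nn\\
&\quad+g\Bigl[\frac{17}{144}\kappa_2-\frac{5}{288}g\kappa_3-\frac{25}{576}gc
-\frac{13}{192}\kappa_1\beta_0-\frac{\kappa_1v}{72}
+\frac{\beta_0^2}{80}+\frac{\beta_0v}{320}+\frac{v^2}{2880}\nn\\
&\qquad\quad-\frac{gm_1}8+\frac{gm_0\beta_0}{12}-\frac{161}{2880}\zeta_2g^2\Bigr]\ell^5\,.
\label{eq:qT4}
\end{align}
In the $gq$ channel we have taken $m_1$ from the $\Tau_0$ beam function, so
eq.~\eqref{eq:qT2} tests the consistency relation. For three colors it reads
\begin{equation}
\tilde I^{(2)}_{gq}=-\frac{40}{27}\ell^3+\Bigl(-\frac{44}9+\frac89n_f\Bigr)\ell^2
+\Bigl(-\frac{184}9+\frac{32}{27}n_f\Bigr)\ell+\cO(\ell^0)\,.
\end{equation}
All five numbers agree with those quoted in section~3.2.1 of ref.~\cite{LYZZ2}.
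Equation~\eqref{eq:qT3} uses no three-loop beam function input. It can be tested
against the complete results of refs.~\cite{LYZZ1,LYZZ2,EMV}, but we have not
carried out this comparison.

\section{\texorpdfstring{$\Tau_0$}{Tau0} beam function to four loops}
\label{sec:tau}

The $\Tau_0$ boundary coefficients require $r$ at $\mu=\mu_C$, and now the eikonal
factor contributes. With $\Lambda=\ln(\mu^2/\mu_S^2)$, the threshold soft function
of ref.~\cite{toolbox} gives at NNLL
\begin{equation}\label{eq:S}
\ln\cS_i=\frac{aG}2(\Lambda^2+\zeta_2)
+a^2G\Bigl(\frac{\beta_0}6\Lambda^3+\frac c2\Lambda^2\Bigr)+a^3\,\frac{G\beta_0^2}{12}\Lambda^4\,.
\end{equation}

\subsection{Diagonal channels}
\label{sec:tau_diag}

The $q_T$ beam function fixes $M_{ii}^{q_T}=\tilde w_i\,a_Su$ at this accuracy, with
$\tilde w_i$ given in appendix~\ref{app:input}. We add the term $Ga_S/2$ from
eq.~\eqref{eq:consistency} and $\bar r_{ii}$ from eq.~\eqref{eq:Li2}, and evolve to
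$\mu_C$ using $Dr=-p$ and eq.~\eqref{eq:DMS}. The result is
\begin{align}
r_{ii}(\mu_C)&=a\,\frac G2(L+1)
+a^2\Bigl\{\frac{3G^2+G\beta_0}4L^2+\Bigl[w_i+\frac G2(c+\beta_0)\Bigr]L\Bigr\}\nn\\
&\quad+a^3\Bigl(\frac{11}{18}G^2\beta_0+\frac{G\beta_0^2}6\Bigr)L^3\,,
\end{align}
where $w_i=\tilde w_i-G(V_0^i-\beta_0)$, that is,
\begin{equation}
w_q=C_F(4\beta_0-10C_A-2C_F)\,,\qquad w_g=C_A(3C_A-\beta_0)\,.
\end{equation}
Comparing with eq.~\eqref{eq:S}, and denoting $\Lambda$ derivatives by primes, we
can write this as
\begin{equation}\label{eq:split}
r_{ii}(\mu_C)=\frac{\cS_i'+\cS_i''}{2\cS_i}
+a^2\Bigl(\frac{G^2}4L^2+w_iL\Bigr)+a^3\,\frac{G^2\beta_0}9L^3\,.
\end{equation}

Let $\Phi_i(\ell)/(1-z)$ be the eikonal part of $I_{ii}(z)$ for $z<1$. In
eq.~\eqref{eq:inverse}, the first term of eq.~\eqref{eq:split} doubles the
contribution $\frac12(\partial_\ell\Phi_i-\Phi_i)$. That term is exact at one loop
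for any $\mu$. The remainder therefore starts at NLL, and at our accuracy it is
inverted by setting $L=-\ell$. To all orders at NNLL, we obtain
\begin{equation}\label{eq:taudiag}
I_{ii}(z)\Big|_{\rm NLP}=\partial_\ell\Phi_i-\Phi_i
+e^{aG\ell^2/2}\Bigl[a^2\Bigl(\frac{G^2}4\ell^2-w_i\ell\Bigr)
-a^3\,\frac{G^2\beta_0}9\ell^3-a^4\,\frac{G^3\beta_0}{24}\ell^5\Bigr]\,.
\end{equation}
The combination $\partial_\ell\Phi_i-\Phi_i$ is the central ansatz of
ref.~\cite{toolbox}. Equation~\eqref{eq:taudiag} shows that it is correct at LL to
all orders, as anticipated there, and supplies its NLL and NNLL corrections.

At two loops, eq.~\eqref{eq:taudiag} gives
$I_{gg}^{(2)}|_{\rm NLP}=-\Phi_g^{(2)}+28C_A^2\ell^2-3C_A(C_A+\beta_0)\ell+\cO(\ell^0)$.
This agrees with the expansion of eq.~(3.6) of ref.~\cite{GST}. Since $w_g$ was
taken from $q_T$, it is a second test of eq.~\eqref{eq:consistency}. At four loops,
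\begin{align}
\Phi_i^{(4)}&=\frac{G^4}{48}\ell^7-\frac7{48}G^3\beta_0\ell^6
+\Bigl(\frac{G^2\beta_0^2}3+\frac38G^3c-\frac{13}{16}\zeta_2G^4\Bigr)\ell^5+\cO(\ell^4)\,,\nn\\
I_{ii}^{(4)}\Big|_{\rm NLP}&=-\frac{G^4}{48}\ell^7
+\Bigl(\frac{17}{96}G^4+\frac7{48}G^3\beta_0\Bigr)\ell^6\nn\\
&\quad+\Bigl(\frac{13}{16}\zeta_2G^4-\frac{35}{36}G^3\beta_0-\frac38G^3c
-\frac{G^2\beta_0^2}3-\frac{G^2w_i}8\Bigr)\ell^5+\cO(\ell^4)\,.
\label{eq:taudiag4}
\end{align}

\subsection{Off-diagonal channels}

Through NNLL, $r_{ij}$ is the same function as for $q_T$, and
eq.~\eqref{eq:NNLL} also holds at $\mu=\mu_C$. The inverse Laplace transform
involves $\partial^2(\cS_ir)$, which we only need at LL. At $\mu=\mu_C$,
eqs.~\eqref{eq:U} and \eqref{eq:K} give $\partial r=p_0ae^{x/2}$ and
$\partial^2r=-agL\,\partial r$. Equation~\eqref{eq:inverse} then yields the
all-order NNLL result
\begin{equation}\label{eq:tauoff}
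I_{ij}(z)=\Bigl(1-\frac{\zeta_2}2\partial_L^2\Bigr)(\cS_ir)
-\frac{\zeta_2}2\,e^{aGL^2/2}\Bigl[aG(1+aGL^2)\,r-p_0a^2L\,(2G+g)\,e^{x/2}\Bigr]\,,
\end{equation}
where $r=r(\mu_C)$, $\Lambda=L$, and $L=-\ell$ at the end. Its leading tower is
\begin{equation}
I_{ij}(z)\Big|_{\rm LL}=\frac{p_0}{g\ell}\,e^{aG\ell^2/2}\Bigl[e^{ag\ell^2/2}-\cB_0(ag\ell^2)\Bigr]\,.
\end{equation}
At fixed order, we write $r_n(\mu_C)=p_0(X_nL^{2n-1}+Y_nL^{2n-2}+Z_nL^{2n-3})$, with
the coefficients given in eq.~\eqref{eq:XYZ}. Expanding eq.~\eqref{eq:tauoff}, we
find
\begin{align}
\frac{I^{(2)}_{ij}}{p_0}&=\frac{g+6G}{12}\ell^3+\Bigl(Y_2+\frac{Gm_0}2\Bigr)\ell^2
-\Bigl[Z_2+\zeta_2\Bigl(\frac52G+\frac34g\Bigr)\Bigr]\ell\,,
\label{eq:tau2}\\
\frac{I^{(4)}_{ij}}{p_0}&=\Bigl[\frac{23}{8640}g^3+\frac{Gg(G+g)}{96}+\frac{G^3}{48}\Bigr]\ell^7\nn\\
&\quad+\Bigl[Y_4+\frac G2Y_3+\frac{G^2}8Y_2+\frac{G^3}{48}m_0-\frac{G\beta_0}{72}(g+6G)\Bigr]\ell^6\nn\\
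&\quad-\Bigl[Z_4+\frac G2Z_3+\frac{G^2}8Z_2+\frac{G\beta_0}{12}(2Y_2+Gm_0-\beta_0)-\frac{Gc}{24}(g+6G)\nn\\
&\qquad\quad+\zeta_2\Bigl(\frac{13}{16}G^3+\frac{55}{96}G^2g+\frac{15}{32}Gg^2+\frac{341}{2880}g^3\Bigr)\Bigr]\ell^5\,.
\label{eq:tau4}
\end{align}
The $\ell^3$ and $\ell^2$ terms of eq.~\eqref{eq:tau2} use no two-loop beam function
input. For $gq$ they agree with the known result in eq.~\eqref{eq:GSTgq}.

\section{\texorpdfstring{N$^4$LO}{N4LO} subtractions}
\label{sec:sub}

The four-loop boundary coefficients enter eq.~\eqref{eq:fact} at N$^4$LO only
through the coefficient of $\delta(\tau)$, and hence only the integrated
subtraction term. Their NLP part contains up to eight logarithmic coefficients per
channel and observable. Equations~\eqref{eq:qTdiag}, \eqref{eq:qT4},
\eqref{eq:taudiag4}, and \eqref{eq:tau4} give those of $\ell^7$, $\ell^6$, and
$\ell^5$ in all channels, and that of $\ell^4$ in the diagonal $q_T$ channels. The
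off-diagonal values for QCD are listed in table~\ref{tab:num}.

By section~\ref{sec:counting}, the remaining $\ell^4$ coefficients, and indeed the
whole N$^3$LL tower, are fixed by eq.~\eqref{eq:rec} together with the existing
four-loop splitting functions and three-loop beam functions. We have not evaluated
them. New four-loop information is only needed for the degree-four part of $M^X$.
By eq.~\eqref{eq:consistency}, this amounts to seven constants per channel for
$q_T$ and $\Tau_0$ combined, instead of sixteen.

The leading logarithms need not dominate numerically at moderate $z$. Our results
are exact constraints on the four-loop coefficients, and we do not propose them as
an approximation to the full subtraction terms.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
\hline\hline
 & $\ell^7$ & $\ell^6$ & $\ell^5$\\ \hline
$\tilde I^{(4)}_{qg}$ & $0.78875$ & $-5.9465+0.38409\,n_f$ & $-16.776+0.6495\,n_f+0.04733\,n_f^2$\\
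$\tilde I^{(4)}_{gq}$ & $-2.1033$ & $-46.776+3.9689\,n_f$ & $-542.19+77.172\,n_f-2.7929\,n_f^2$\\
$I^{(4)}_{qg}$ & $8.3937$ & $-64.193+2.8697\,n_f$ & $-186.13-25.578\,n_f+0.24486\,n_f^2$\\
$I^{(4)}_{gq}$ & $82.045$ & $-19.171+3.5409\,n_f$ & $-2674.1-159.43\,n_f+1.0261\,n_f^2$\\
\hline\hline
\end{tabular}
\caption{Equations~\eqref{eq:qT4} and \eqref{eq:tau4} for $C_A=3$, $C_F=4/3$, and $T_F=1/2$.}
\label{tab:num}
\end{table}

\section{Conclusions}
\label{sec:concl}

We have derived the all-order structure of the $q_T$ and $\Tau_0$ beam functions
one power beyond the eikonal limit. The key step is that a finite function of the
soft and collinear scales can contain only single logarithms. All double logarithms
then follow from the eikonal factor, one Sudakov factor, and the splitting
functions. The leading tower of the single-logarithmic remainder is fixed by single
soft emission and is shared by the two observables, up to one known constant.

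We have resummed three towers of logarithms and given the resulting four-loop
coefficients. The construction reproduces the two-loop beam function terms to which
we compared it, as well as the four- and five-loop splitting function logarithms of
ref.~\cite{ALV}. The eikonal terms of ref.~\cite{toolbox} served as a check of the
three-loop calculations. The present results can do the same at four loops, now
also in the channels that mix quarks and gluons.

\appendix

\section{Inverse transforms}
\label{app:transforms}

Let $\Omega(\eta)=e^{-\gamma_E\eta}/\Gamma(1+\eta)=1-\frac12\zeta_2\eta^2+\dotsb$ and
$y=-\ln z$. The Mellin transform is a Laplace transform in $y$, so
\begin{equation}
\frac{e^{-\eta L}}N\ \leftrightarrow\ \Omega(\eta)\,y^\eta\,,\qquad
e^{-\eta L}\ \leftrightarrow\ \eta\,\Omega(\eta)\,y^{\eta-1}\,.
\end{equation}
Similarly, $(\mu_C^2/\mu^2)^\eta$ is the Laplace transform of a function whose
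integral over $t\le\mu^2$ is $\Omega(\eta)$. We therefore define
$\hat\Omega[F]=\Omega(\partial_\ell)F$ at $\mu=\mu_S$ and $\nu=\omega$ for $q_T$. For
$\Tau_0$, we define $\hat\Omega[F]=\Omega(\partial_\ell)[\Omega(\partial)F]_{\mu=\mu_C}$.
In both cases $L=-\ell$. Using $y=(1-z)[1+\frac12(1-z)+\dotsb]$, the boundary
coefficient for $z<1$ is
\begin{equation}\label{eq:inverse}
I_{ij}(z)=\delta_{ij}\Bigl[\frac{\Phi_i}{1-z}+\frac12(\partial_\ell\Phi_i-\Phi_i)\Bigr]
+\hat\Omega[\cS_i\,r_{ij}]+\cO(1-z)\,,\qquad
\Phi_i=\partial_\ell\,\hat\Omega[\cS_i]\,.
\end{equation}

\section{Off-diagonal recursion at NNLL}
\label{app:rec}

In this appendix we set $p_0=1$ and drop terms beyond NNLL.

\subsection{Solution at the soft scale}

Define $\eta=\epsilon L$, $h(\eta)=(1-e^{-\eta})/\eta$,
$H_k(\eta)=\int_0^1\df y\,[y\,h(y\eta)]^k$, and
$\bar\kappa_2=\kappa_2-\frac12\kappa_1\beta_0$. One-loop running in $d$ dimensions
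gives $u=\ln(1+\beta_0aLh)/\beta_0$ with $a=a_S$. From eqs.~\eqref{eq:U} and
\eqref{eq:kappaM},
\begin{align}
U\kappa&=a\,e^{-xH_1}\Bigl\{1+aL\Bigl(\kappa_1h+\frac{\beta_0}2xH_2\Bigr)
+a\bigl[\kappa_3-cxH_1(2\eta)\bigr]\nn\\
&\qquad+(aL)^2\Bigl(\bar\kappa_2h^2+\frac{\kappa_1\beta_0}2xhH_2
-\frac{\beta_0^2}3xH_3+\frac{\beta_0^2}8x^2H_2^2\Bigr)\Bigr\}\,.
\end{align}
Equation~\eqref{eq:rec} becomes
$R_n=(U\kappa)_n+[gL-v+(n-1)\beta_0]\,\bar r_{n-1}+gcL\,\bar r_{n-2}$. To reach four
loops we need $\bar r_n$ through $\eta^{4-n}$. We find $\bar r_1=0$ and
\begin{align}
\bar r_2&=gL^3\Bigl(-\frac1{12}+\frac\eta{48}-\frac{\eta^2}{240}\Bigr)
+\kappa_1L^2\Bigl(\frac14-\frac\eta{12}+\frac{\eta^2}{48}\Bigr)\,,\nn\\
\bar r_3&=g^2L^5\Bigl(\frac1{48}-\frac{11\eta}{1080}\Bigr)
+gL^4\Bigl[\kappa_1\Bigl(-\frac19+\frac\eta{16}\Bigr)+\beta_0\Bigl(\frac1{36}-\frac\eta{60}\Bigr)
+v\Bigl(\frac1{144}-\frac\eta{720}\Bigr)\Bigr]\nn\\
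&\quad+L^3\Bigl[\bar\kappa_2\Bigl(\frac13-\frac{7\eta}{36}\Bigr)
-g\kappa_3\Bigl(\frac1{18}-\frac\eta{72}\Bigr)-gc\Bigl(\frac19-\frac\eta{18}\Bigr)
+\kappa_1(2\beta_0-v)\Bigl(\frac1{36}-\frac\eta{144}\Bigr)\Bigr]\,,\nn\\
\bar r_4&=-\frac{23}{8640}g^3L^7
+g^2L^6\Bigl(\frac{\kappa_1}{48}-\frac{31}{2880}\beta_0-\frac{19}{8640}v\Bigr)\nn\\
&\quad+gL^5\Bigl(-\frac{17}{144}\kappa_2+\frac5{288}g\kappa_3+\frac{25}{576}gc
+\frac{13}{192}\kappa_1\beta_0+\frac{\kappa_1v}{72}
-\frac{\beta_0^2}{80}-\frac{\beta_0v}{320}-\frac{v^2}{2880}\Bigr)\,.
\end{align}
Adding $UM=a\,e^{-x/2}[m_0+aL(m_1+m_0\beta_0x/6)]$ at $\epsilon=0$ and using
eq.~\eqref{eq:inverse} gives eqs.~\eqref{eq:qT2}--\eqref{eq:qT4}.

The same recursion gives $p_1=1$ and
\begin{align}
p_2&=-\frac g2L^2+\kappa_1L+\kappa_3\,,\nn\\
p_3&=\frac{g^2}{24}L^4+g\,\frac{v-3\kappa_1}{12}L^3
+\Bigl[\kappa_2-\frac{\kappa_1v}4-\frac g2(\kappa_3+c)\Bigr]L^2\,,\nn\\
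p_4&=g^2\,\frac{2\kappa_1+\beta_0-2v}{144}L^5
+g\Bigl[-\frac{\kappa_2}6+\frac{g(5\kappa_3+4c)}{72}
+\frac{\kappa_1(3v-\beta_0)}{36}-\frac{v(v+\beta_0)}{144}\Bigr]L^4\,,\nn\\
p_5&=-\frac{g^4}{17280}L^8+g^3\,\frac{4v-5\beta_0}{8640}L^7\nn\\
&\quad+g^2\Bigl[\frac{\kappa_2-\kappa_1v}{144}+\frac{g(c-2\kappa_3)}{576}
+\frac{\kappa_1\beta_0}{192}-\frac{v\beta_0}{864}+\frac{v^2}{540}\Bigr]L^6\,.
\label{eq:pn}
\end{align}
With table~\ref{tab:const}, both $p_4$ and $p_5$ agree with the expansions of
eqs.~(3.4) and (3.5) of ref.~\cite{ALV}, whose four-loop terms were confirmed by the
exact calculation of ref.~\cite{P4s}. Since $p_5$ contains $gL\,\bar r_4$, this
checks the four-loop term $\bar r_4$ in both channels.

\subsection{Solution at the collinear scale}

Now let $a=a_C$ and $\epsilon=0$. Then $a_S=a/(1-\lambda)$ and
$u=-\ln(1-\lambda)/\beta_0$ with $\lambda=\beta_0aL$, and
\begin{equation}
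\ln U(\mu_C)=-vu+x\Bigl(\frac12+\frac\lambda6+\frac{\lambda^2}{12}+\frac{ac}2\Bigr)\,.
\end{equation}
Equation~\eqref{eq:master} reads
$(v-gL-n\beta_0)\,\bar r_n=(U\kappa-p)_{n+1}+gcL\,\bar r_{n-1}$, which we solve using
eq.~\eqref{eq:pn}. After adding $UM$, and with $\bar m_1=m_1+m_0(\beta_0-v)$, we have
\begin{align}
X_1&=-1\,,\quad X_2=-\frac g{12}\,,\quad X_3=-\frac{g^2}{48}\,,\quad X_4=-\frac{23}{8640}g^3\,,\nn\\
Y_1&=m_0\,,\qquad Y_2=-\frac34\kappa_1+\frac12(v-\beta_0+gm_0)\,,\nn\\
Y_3&=g\Bigl(-\frac{\kappa_1}9+\frac{13}{144}v-\frac5{36}\beta_0+\frac{gm_0}8\Bigr)\,,\qquad
Y_4=g^2\Bigl(\frac{gm_0-\kappa_1}{48}+\frac{161}{8640}v-\frac{91}{2880}\beta_0\Bigr)\,,\nn\\
Z_1&=0\,,\qquad Z_2=\bar m_1-\kappa_3\,,\nn\\
Z_3&=-\frac23\kappa_2+\frac{17}{36}\kappa_1v-\frac{11}{18}\kappa_1\beta_0
-\frac{v^2}6+\frac{v\beta_0}2-\frac{\beta_0^2}3
-\frac{g(\kappa_3+2c)}{18}+\frac{g\bar m_1}2+\frac{gm_0\beta_0}6\,,\nn\\
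Z_4&=g\Bigl(-\frac{17}{144}\kappa_2+\frac7{72}\kappa_1v-\frac{35}{192}\kappa_1\beta_0
-\frac{121}{2880}v^2+\frac{157}{960}v\beta_0-\frac{11}{80}\beta_0^2\nn\\
&\qquad-\frac7{288}g\kappa_3-\frac{23}{576}gc+\frac{g\bar m_1}8+\frac{gm_0\beta_0}{12}\Bigr)\,.
\label{eq:XYZ}
\end{align}

\section{Perturbative ingredients}
\label{app:input}

\subsection{Splitting functions}

The $1/N$ terms of the off-diagonal splitting functions through three
loops~\cite{VMV,ALV} have the form of eq.~\eqref{eq:pn}. Note that $P_{qg}$ in these
references is $2n_f$ times ours. The constants $\kappa_1$ and $\kappa_3$ in
table~\ref{tab:const} are read off at two loops. The constant $\kappa_2$ follows
from the three-loop coefficient of $L^2$ in $p/p_0$, which is
\begin{align}
qg:&\quad g\Bigl(-\frac56\beta_0-\frac72C_F-\frac23C_A+2\zeta_2C_A\Bigr)\,,\nn\\
gq:&\quad \frac32v^2+g\Bigl(-\frac{31}{12}\beta_0+\frac14C_F-\frac23C_A+2\zeta_2C_F\Bigr)\,.
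\end{align}

\subsection{Beam function coefficients}

At one loop and $z\to1$, $\tilde I_{gq}^{(1)}\to2C_F$, while the other $q_T$
coefficients vanish~\cite{LYZZ2}. This fixes $m_0$ and shows that $M_{ii}^{q_T}$ has
no one-loop term. The two-loop NLP terms for $q_T$ are~\cite{toolbox,GLY,LYZZ2}
\begin{gather}
\tilde I^{(2)}_{ii}\Big|_{\rm NLP}=-4C_i^2\ell^2-\tilde w_i\,\ell\,,\qquad
\tilde w_q=10C_F(C_F-C_A)\,,\qquad\tilde w_g=C_A(3C_A-\beta_0)\,,\nn\\
\tilde I^{(2)}_{qg}=2T_F(C_A-C_F)\Bigl(\frac{\ell^3}3-\ell\Bigr)\,,
\end{gather}
up to constants. For $\Tau_0$, expanding eq.~(3.7) of ref.~\cite{GST} gives
\begin{equation}\label{eq:GSTgq}
\frac{I^{(2)}_{gq}}{2C_F}=\frac{5C_A+C_F}3\ell^3+\Bigl(3C_A-4C_F+\frac{\beta_0}2\Bigr)\ell^2
+\Bigl[\Bigl(\frac73-8\zeta_2\Bigr)C_A-4(1+\zeta_2)C_F+\frac83\beta_0\Bigr]\ell\,.
\end{equation}
Only the terms linear in $\ell$ are used as input. They fix $m_1$ through
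eq.~\eqref{eq:qT2} for $qg$ and through eq.~\eqref{eq:tau2} for $gq$.

\end{document}
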